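\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Proof}{\noindent\emph{Proof --}\ }
\newcommand{\Fin}{\qed\bigskip}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\EQSym}{\mathit{EQSym}}
\newcommand{\ESym}{\mathbf{ESym}}
\newcommand{\SGQSym}{\SG\mathit{QSym}}
\newcommand{\SGSym}{\SG\mathbf{Sym}}
\newcommand{\PhiSym}{\mathbf{\Phi Sym}}
\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\op}{\mathrm{op}}

\title[Hopf algebras of permutations and trees]
{Explicit isomorphisms between Hopf algebras of permutations and trees}
\author{Claude}
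\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hivert, Novelli and Thibon have shown that the dual of their commutative Hopf
algebra of permutations is the enveloping algebra of a free Lie algebra, and
that it is isomorphic to the Grossman-Larson algebra of heap-ordered trees and
to an algebra of biwords. We give a short proof, which consists in writing
down two unitriangular maps with nonnegative integer coefficients. It does not
use the Cartier-Milnor-Moore theorem, the Eulerian idempotent or generating
series, and the isomorphisms hold over the integers.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

Several cocommutative Hopf algebras have dimension $n!$ in degree $n$.
One of them is the algebra $H_O$ of heap-ordered trees of Grossman and
Larson~\cite{GL}. Another one, studied by Aguiar and Sottile~\cite{AS}, is dual
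to the graded Hopf algebra $\gr\FQSym$ given by the coradical filtration of
the Malvenuto-Reutenauer algebra.

In~\cite{HNT}, Hivert, Novelli and Thibon added two more: the dual $\SGSym$ of
a commutative algebra $\SGQSym$ of polynomials in variables $x_{ij}$, and an
algebra of biwords $\PhiSym$. Their main result (Theorem~3.4, Corollary~3.5
and Theorem~4.7 of~\cite{HNT}) is that, over a field of characteristic zero,
the primitive Lie algebra of $\SGSym$ is free on a set indexed by connected
permutations, and that
\begin{equation}\label{main}
\SGSym\simeq H_O\simeq\PhiSym\simeq(\gr\FQSym)^*.
\end{equation}
They also prove the first assertion for endofunctions (Theorem~2.5 there).

Their proof combines the Cartier-Milnor-Moore theorem, the Eulerian idempotent
and a comparison of generating series with the structure theorems
of~\cite{GL,AS}. The treatment of heap-ordered trees in~\cite{AS} also relies
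on the Eulerian idempotent. Today one can quote general results instead. In
characteristic zero, a graded connected Hopf algebra which is free as an
algebra has a free primitive Lie algebra~\cite{Fo}, and if it is cocommutative,
it is determined by its dimensions~\cite{AT} (see~\cite{AGGSZ} for the
application to permutations). However, these results still rest on the
Cartier-Milnor-Moore theorem, and each algebra must first be shown to be free.
The bijective isomorphism of~\cite{GL2} concerns a different product on
permutations, modelled on that of $H_O$.

We replace this machinery by two formulas. The first one
(Theorem~\ref{theta}) identifies $\SGSym$ with a free associative algebra on
primitive letters, and applies equally to endofunctions. The second one
(Theorem~\ref{psi}) maps $\SGSym$ onto $H_O$ and onto $\PhiSym$. Each is
checked directly on the product and the coproduct, with no cancellation, and
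neither proof depends on the other. Apart from definitions, we only need the
classical description of the primitive elements of a free associative algebra,
and only for the statement on Lie algebras. For completeness, the last section
reproduces the short argument of~\cite{AS} which computes $\gr\FQSym$.

Both formulas have antecedents. The first one is a moment-cumulant formula
with blocks ordered by their minima, that is, a half-shuffle
exponential~\cite{EFP}. It can be regarded as an explicit instance of the
rigidity theorem for shuffle bialgebras~\cite{Ch,FP}, and its inverse is the
alternating sum by which Lauve and Mastnak~\cite{LM} construct primitive
elements indexed by set partitions. The second one imitates the expansion of
power sums on monomial functions in noncommuting variables~\cite{RS}; see
\cite{Ma} for a general theory of such changes of basis. In the case of
$\PhiSym$, it gives the basis $\bS''$ which is already proposed in~\cite{HNT}
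as a second isomorphism. Inclusion of edges is used in a similar way
in~\cite{FNT}, for labelled forests with the Connes-Kreimer coproduct. Our
contribution is the remark that the first map is immediate to check when
written in the direction without signs, and that the second one handles the
Grossman-Larson algebra and $\PhiSym$ by one and the same argument.

\medskip
Unless otherwise stated, $\KK$ is an arbitrary commutative ring. Our objects
(endofunctions, permutations, forests) live on finite sets of positive
integers, and $\Std$ denotes the increasing relabelling by
$[n]=\{1,\ldots,n\}$. \emph{An object used as the index of a letter $y$ or of
a basis element is tacitly standardized.} All bialgebras are graded and
connected, so that a graded linear map fixing $1$ and preserving the product
and the coproduct is a morphism of Hopf algebras.

\section{The Hopf algebras of endofunctions and permutations}

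\subsection{Duality}

Consider commuting variables $x_{ij}$ ($i,j\geq1$) subject to
$x_{ij}x_{ik}=0$ for all $i,j,k$. For a map $g$ from a finite set $D$ to
itself, let $x_g=\prod_{i\in D}x_{i\,g(i)}$. These monomials are linearly
independent. The algebra $\EQSym$ of~\cite{HNT} has as basis the formal sums
\begin{equation}
M_f:=\sum_{\Std(g)=f}x_g,\qquad f:[n]\to[n],\quad n\geq0.
\end{equation}
Its coproduct is $\Delta M_h=\sum_{f\bullet g=h}M_f\otimes M_g$. Here, for $f$
on $[n]$ and $g$ on $[m]$, the \emph{shifted concatenation} $f\bullet g$ is
the union of $f$ and of the copy of $g$ on $\{n+1,\ldots,n+m\}$.

The \emph{components} of $f$ are the vertex sets of the connected components
of the graph with edges $\{i,f(i)\}$. A union $I$ of components will be called
\emph{$f$-closed}. We write $f_I$ for the restriction of $f$ to $I$, and $I^c$
for the complement of $I$ in the domain of $f$.

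The product $x_gx_{g'}$ is $x_{g\cup g'}$ if the two domains are disjoint, and
is zero otherwise. Hence $M_fM_g$ is a linear combination of the $M_h$, in
which the coefficient of $M_h$ counts the $h$-closed sets $I$ with
$\Std(h_I)=f$ and $\Std(h_{I^c})=g$. In the dual basis $(\bS^f)$ of the graded
dual $\ESym$, we have therefore
\begin{equation}\label{S}
\bS^f\bS^g=\bS^{f\bullet g},\qquad
\Delta\bS^f=\sum_{I\ f\text{-closed}}\bS^{f_I}\otimes\bS^{f_{I^c}}.
\end{equation}
Keeping only permutations, one gets $\SGQSym$ and its dual $\SGSym$, which is
again described by~\eqref{S}.

An endofunction $f$ of $[n]$, $n\geq1$, is \emph{connected} if no $[k]$ with
$0<k<n$ is $f$-closed. It may have several components, as does $321=(13)(2)$.
Cutting an arbitrary $f$ at all the $f$-closed sets $[k]$ gives its unique
factorization $f=f_1\bullet\cdots\bullet f_r$ into connected endofunctions.

\subsection{Primitive generators}

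Let $Y$ be an alphabet with one letter $y_f$ of degree $n$ for each connected
endofunction $f$ of $[n]$, and let $Y_\SG$ be the set of letters indexed by
permutations. The free associative algebra $\KK\langle Y\rangle$ is made into
a Hopf algebra by declaring the letters primitive. We agree that
\begin{equation}\label{zero}
y_f=0\quad\text{if $f$ is not connected.}
\end{equation}

Let $\Pi(f)$ be the set of partitions of the domain of $f$ into $f$-closed
blocks. For $\pi=\{B_1,\ldots,B_k\}\in\Pi(f)$, numbered so that
$\min B_1<\cdots<\min B_k$, set $y(f,\pi):=y_{f_{B_1}}\cdots y_{f_{B_k}}$.

\begin{theorem}\label{theta}
The linear map
\begin{equation}
\Theta:\ \bS^f\longmapsto\sum_{\pi\in\Pi(f)}y(f,\pi)
\end{equation}
defines isomorphisms of graded Hopf algebras $\ESym\to\KK\langle Y\rangle$ and
$\SGSym\to\KK\langle Y_\SG\rangle$.
\end{theorem}

\Proof
Let $h=f\bullet g$, with $f$ on $[n]$. If an $h$-closed block $B$ meets both
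$[n]$ and its complement, then $B\cap[n]$ is a nonempty proper closed initial
segment of $B$, so that $y_{h_B}=0$. The partitions without such a block
consist of an element of $\Pi(f)$ followed by a shifted element of $\Pi(g)$.
Thus $\Theta(\bS^{f\bullet g})=\Theta(\bS^f)\Theta(\bS^g)$.

Since its factors are primitive, the coproduct of $y(f,\pi)$ is obtained by
distributing the blocks of $\pi$ between the two sides in all possible ways,
each side remaining ordered by minima. Choosing $\pi$ and such a distribution
amounts to choosing the union $I$ of the left blocks, which is any $f$-closed
set, and then elements of $\Pi(f_I)$ and $\Pi(f_{I^c})$. Thus
$\Delta\Theta(\bS^f)=\sum_I\Theta(\bS^{f_I})\otimes\Theta(\bS^{f_{I^c}})$, as
required by~\eqref{S}.

Finally, if $f$ is connected, $\Theta(\bS^f)$ is $y_f$ plus words of length at
least $2$. So, for connected $f_1,\ldots,f_r$,
\begin{equation}
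\Theta(\bS^{f_1\bullet\cdots\bullet f_r})
= y_{f_1}\cdots y_{f_r}+\text{longer words of the same degree},
\end{equation}
and $\Theta$ is unitriangular in each degree. The restriction of a permutation
to a closed set is a permutation, so the whole proof applies to $\SGSym$.
\Fin

\begin{example}
For $321=(13)(2)$ and $4231=(14)(2)(3)$,
\begin{equation}
\Theta(\bS^{321})=y_{321}+y_{21}y_1,
\end{equation}
\begin{equation}
\Theta(\bS^{4231})=y_{4231}+2\,y_{321}y_1+y_{21}y_1y_1.
\end{equation}
In the second line, the partition $\{\{1,4\},\{2,3\}\}$ contributes
$y_{21}y_{12}=0$.
\end{example}

Over a field of characteristic zero, the primitive elements of
$\KK\langle Y\rangle$ form the free Lie algebra on $Y$, whose enveloping
algebra is $\KK\langle Y\rangle$~\cite[Theorems~0.5 and~1.4]{Reu}. This holds
for any alphabet. Setting $P_f:=\Theta^{-1}(y_f)$, we obtain

\begin{corollary}
Let $\KK$ be a field of characteristic zero. The primitive Lie algebra of
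$\ESym$ (resp. $\SGSym$) is freely generated by the homogeneous elements
$P_f$, where $f$ runs over connected endofunctions (resp. permutations), and
$\ESym$ (resp. $\SGSym$) is its enveloping algebra.
\qed
\end{corollary}

Although we shall not need it, $P_f$ is easy to compute. Isolating the block
of $1$ in the definition of $\Theta$ gives
$\bS^f=\sum_{I\ni1}P_{f_I}\bS^{f_{I^c}}$, with $I$ closed. By induction,
\begin{equation}
P_f=\sum(-1)^{k-1}\,\bS^{f_{I_1}}\cdots\bS^{f_{I_k}},
\end{equation}
summed over the ordered partitions $(I_1,\ldots,I_k)$ into $f$-closed blocks
with $1\in I_1$. This is the formula given for set partitions in~\cite{LM}.
For instance, $P_{4231}=\bS^{4231}-2\,\bS^{3214}+\bS^{2134}$.

\section{Two realizations of $\SGSym$}

We first rewrite the definitions of $H_O$ and $\PhiSym$ in terms of
restrictions. They will then have the same form.

\subsection{Heap-ordered trees}

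A heap-ordered tree of degree $n$ is a rooted tree whose nodes other than the
root are labelled bijectively by $[n]$, the labels increasing away from the
root. Deleting the root leaves an \emph{increasing forest} $u$ on $[n]$, and we
denote the tree by $T_u$. Components, closed sets and $\bullet$ are defined for
forests as for endofunctions. For an \emph{arbitrary} set of vertices $I$, let
$u_I$ be the induced subgraph, which is again an increasing forest.

The $T_u$ form a basis of $H_O$~\cite{GL,GL2}. The coproduct distributes the
branches at the root between two trees:
\begin{equation}\label{Tcop}
\Delta T_v=\sum_{I\ v\text{-closed}}T_{v_I}\otimes T_{v_{I^c}}.
\end{equation}
The product shifts the labels of one tree by the degree of the other one, and
attaches each branch at its root to an arbitrary node of that other tree.
In~\cite{GL}, the left factor is grafted on the right one. We shall work with
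the opposite algebra $H_O^{\op}$, in which the right factor is grafted on the
left one.

Thus, for $u'$ on $[n]$ and $u''$ on $[m]$, the terms of $T_{u'}T_{u''}$ are
obtained from $u'\bullet u''$ by giving to each root of the shifted forest
$u''$ either no parent or a parent in $[n]$. These are exactly the increasing
forests on $[n+m]$ which induce $u'$ and the shifted $u''$. Indeed, in such a
forest, an edge between the two parts has its child in the second part, and
this child has no other parent. Hence
\begin{equation}\label{Tprod}
T_{u'}T_{u''}=\sum_{v_{[n]}=u',\ \Std(v_{[n]^c})=u''}T_v.
\end{equation}

Recall the usual bijection $\sigma\mapsto F(\sigma)$ from permutations to
increasing forests. The parent of $i$ is the first term of
$\sigma(i),\sigma^2(i),\ldots$ which is smaller than $i$, and the minima of
the cycles are the roots. It is bijective by induction on $n$: adding the fixed
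point $n$ adds an isolated vertex, and inserting $n$ just before $j$ in a cycle
adds a leaf $n$ with parent $j$.

This map turns each cycle into a tree on the same set, and commutes with
increasing relabellings. It therefore preserves closed sets, restrictions to
closed sets, and~$\bullet$. So, as observed in~\cite{GL2}, we may index the
basis of $\SGSym$ by increasing forests. With
$\bS^{F(\sigma)}:=\bS^\sigma$, Equations~\eqref{S} hold unchanged for forests.

\subsection{Biwords}

A biword of length $n$ is a monomial $w=a_{p_1q_1}\cdots a_{p_nq_n}$ in
noncommuting variables $a_{pq}$ ($p,q\geq1$). It determines a permutation
$c(w)$ of $[n]$, with one cycle for each value $p$ of the first index. This
cycle lists the positions $i$ such that $p_i=p$ by increasing values of $q_i$,
ties being read from left to right. The space $\PhiSym$ of~\cite{HNT} is
spanned by the formal sums
\begin{equation}
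\phi_\sigma:=\sum_{c(w)=\sigma}w.
\end{equation}
They have nonempty disjoint supports, and so form a basis.

For a permutation $\sigma$ and an \emph{arbitrary} subset $I$ of its domain,
let $\sigma_I$ be the permutation of $I$ obtained by erasing from the cycles of
$\sigma$ the elements outside $I$. By construction, the subword of $w$ at the
positions in $I$ is sent by $c$ to $\Std(c(w)_I)$. Apply this to the prefix of
length $n$ of $w$ and to the complementary suffix. We find that $\PhiSym$ is an
algebra, whose product is given by~\eqref{Tprod}, with permutations instead of
forests and $\phi$ instead of $T$.

The coproduct of $\PhiSym$ is defined by letting the first index range over
two copies of its alphabet, variables from different copies commuting with each
other. In a term of $\phi_\sigma$, the positions using the first copy form an
arbitrary $\sigma$-closed set $I$, and the two subwords are arbitrary terms of
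$\phi_{\sigma_I}$ and $\phi_{\sigma_{I^c}}$. So the coproduct is given
by~\eqref{Tcop}, with the same change of notation.

\subsection{The isomorphisms}

From now on, $u$ and $v$ denote either increasing forests throughout, or
permutations throughout. In the second case, $T_v$ stands for $\phi_v$.
For $u$ and $v$ on the same set, write
\begin{equation}
u\preceq v\quad\text{if}\quad v_B=u_B\ \text{ for every component $B$ of $u$.}
\end{equation}
For forests, this means that every edge of $u$ is an edge of $v$, since a
forest cannot have an additional edge inside a tree. For permutations, it means
that every cycle of $u$ is obtained from a cycle of $v$ by erasing elements.

\begin{theorem}\label{psi}
The linear map
\begin{equation}
\Psi:\ \bS^u\longmapsto\sum_{v\succeq u}T_v
\end{equation}
is an isomorphism of graded Hopf algebras $\SGSym\to H_O^{\op}$ in the case of
forests, and $\SGSym\to\PhiSym$ in the case of permutations.
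\end{theorem}

\Proof
If $u\preceq v$, each component of $u$ lies in a component of $v$. Hence
either $v=u$, or $v$ has fewer components than $u$, and $\Psi$ is
unitriangular.

If $I$ is $u$-closed, the components of $u$ are those of $u_I$ and those of
$u_{I^c}$. Since restriction is transitive, for any $v$ on the same set as $u$,
\begin{equation}\label{key}
u\preceq v\iff u_I\preceq v_I\ \text{ and }\ u_{I^c}\preceq v_{I^c}.
\end{equation}
Take $u=u'\bullet u''$, with $u'$ on $[n]$, and $I=[n]$. Comparing
\eqref{key} with~\eqref{Tprod} gives
$\Psi(\bS^{u'\bullet u''})=\Psi(\bS^{u'})\Psi(\bS^{u''})$.

By~\eqref{Tcop}, $\Delta\Psi(\bS^u)$ is the sum of the
$T_{v_I}\otimes T_{v_{I^c}}$ over the pairs $(v,I)$ such that $v\succeq u$ and
$I$ is $v$-closed. By the first sentence of the proof, $I$ is then $u$-closed.
Fix a $u$-closed set $I$. The objects $v$ for which $I$ is closed are the
disjoint unions of an object on $I$ and an object on $I^c$. By~\eqref{key},
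$v\succeq u$ says that these two objects are respectively $\succeq u_I$ and
$\succeq u_{I^c}$. So $I$ contributes
$\Psi(\bS^{u_I})\otimes\Psi(\bS^{u_{I^c}})$, as required by~\eqref{S}.
\Fin

\begin{example}
Encode a forest by the list of the parents of $1,2,\ldots,n$, with $0$ for a
root. Then $F(213)=010$, $F(132)=002$, $F(321)=001$, and
\begin{align}
\Psi(\bS^{213})&=T_{010}+T_{011}+T_{012}=T_{01}T_0,\\
\Psi(\bS^{132})&=T_{002}+T_{012}=T_0T_{01},\\
\Psi(\bS^{321})&=T_{001}+T_{011}.
\end{align}
In $\PhiSym$, one has instead
$\Psi(\bS^{321})=\phi_{321}+\phi_{231}+\phi_{312}$.
\end{example}

It remains to return to the convention of~\cite{GL}. For $\sigma\in\SG_n$, let
$\bar\sigma$ be its conjugate by $i\mapsto n+1-i$. By~\eqref{S}, the involution
$\bS^\sigma\mapsto\bS^{\bar\sigma}$ reverses the product and preserves the
coproduct. Composing it with $\Psi$, we get

\begin{corollary}
The map sending $\bS^\sigma$ to the sum of the $T_v$, over the increasing
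forests $v$ on the same set which contain $F(\bar\sigma)$, is an isomorphism
of graded Hopf algebras $\SGSym\to H_O$.
\qed
\end{corollary}

Note that the sum defining $\Psi$ is needed even for connected permutations.
The algebra morphism sending $\bS^\sigma$ to $\phi_\sigma$ for connected
$\sigma$, considered in~\cite[Proposition~4.8]{HNT}, does not preserve the
coproduct in characteristic zero. Indeed, it sends $\bS^{12}$ to
$\phi_{12}+\phi_{21}$, so that the image of $\Delta\bS^{4231}$ differs from
$\Delta\phi_{4231}$ by $2\,\phi_{21}\otimes\phi_{21}$.

\section{The coradical filtration of $\FQSym$}

In this section, $\KK$ is a field. The graded dual $A$ of the Hopf algebra
$\FQSym$~\cite{MR} has a basis $(\bG_\sigma)$ indexed by permutations. The
product $\bG_\alpha\bG_\beta$ is the sum of the $\bG_\gamma$ such that the word
$\gamma$ is the concatenation of two words whose letters are in the same
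relative order as those of $\alpha$ and of $\beta$ respectively. The next proof
combines Theorem~\ref{theta} with the freeness of $A$~\cite{PR} and the
argument of~\cite[Section~1]{AS}, in dual form.

\begin{corollary}
The graded Hopf algebras $\SGQSym$ and $\gr\FQSym$ are isomorphic.
\end{corollary}

\Proof
If $\sigma=\sigma_1\bullet\cdots\bullet\sigma_r$ with connected $\sigma_i$,
then $\bG_{\sigma_1}\cdots\bG_{\sigma_r}$ is $\bG_\sigma$ plus terms with more
inversions. So $A$ is free on the $\bG_\sigma$ with $\sigma$ connected.

Let $\mm$ be the ideal of $A$ spanned by the elements of positive degree. The
$k$th term of the coradical filtration of $\FQSym$ is the orthogonal of
$\mm^{k+1}$, so that $(\gr\FQSym)^*=\bigoplus_{k\geq0}\mm^k/\mm^{k+1}$. This
algebra is free on the classes in $\mm/\mm^2$ of the generators of $A$. These
classes are primitive, because
$\Delta z-z\otimes1-1\otimes z\in\mm\otimes\mm$ for all $z\in\mm$. Hence
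$(\gr\FQSym)^*\simeq\KK\langle Y_\SG\rangle\simeq\SGSym$ by
Theorem~\ref{theta}.
\Fin

This completes the proof of~\eqref{main}, over a field of any characteristic.

\end{document}
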